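\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,paralist}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sh}{\xrightarrow{\#}}
\newcommand{\shw}[1]{\xrightarrow{\#\text{-}#1}}
\newcommand{\topic}[1]{\smallskip\noindent{\bf #1}}

\title{A Short Proof of Decidability for\\ Structurally Simple Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Tracol proved that the positive, almost and limit problems are decidable for structurally simple probabilistic automata with parity conditions. They also proved that the first two problems are decidable for all automata if the input is restricted to words that induce simple processes, or to lasso words. We give a short and elementary proof of these results, with the same complexity bounds or better. Earlier proofs rely on the decomposition-separation theorem for non-homogeneous Markov chains, or on Simon's factorization forests. We need neither. A counting argument bounds probabilities from below, Ramsey's theorem determines which runs accept, and a descent through minimal sets of states handles all three problems for structurally simple automata.
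\end{abstract}

\section{Introduction}

\noindent{\bf Probabilistic automata.}
A probabilistic automaton chooses its next state at random, according to its current state and the letter it reads. The model is due to Rabin~\cite{Rabin} for finite words, and to Baier and Gr\"o\ss er~\cite{BG} for infinite words. Throughout this paper a run is judged by a parity condition, so that every infinite word has a probability of acceptance.

\topic{Qualitative decision problems.}
The \emph{positive} problem is to decide whether this probability is nonzero for some word, the \emph{almost} problem whether it equals~$1$ for some word, and the \emph{limit} problem whether its supremum is~$1$. All three are undecidable in general~\cite{BBG,GO}.

\topic{Decidable subclasses.}
Decidability results were first obtained for hierarchical automata~\cite{CSV11} and for $\#$-acyclic automata~\cite{GO}. To unify them, Chatterjee and Tracol~\cite{CT} introduced simple processes and structurally simple automata, whose definitions we recall below. Their main result is the following.

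\begin{maintheorem}[{\cite[Theorems 2--5, 7 and 9]{CT}}]
For parity conditions:
\begin{compactenum}
\item On arbitrary probabilistic automata, the almost and positive problems are PSPACE-complete when restricted to words that induce simple processes, and also when restricted to lasso words.
\item On a structurally simple automaton every word induces a simple process. For these automata the almost and positive problems are PSPACE-complete, and the limit problem is in EXPSPACE.
\item Under the positive semantics, and under the almost semantics, the languages of structurally simple automata are closed under union and intersection.
\end{compactenum}
\end{maintheorem}

\topic{Known proofs.}
The proof in~\cite{CT} starts from the decomposition-separation theorem of Blackwell, Freedman, Cohn and Sonin~\cite{BF,Cohn,Sonin} and analyses the atoms of the tail $\sigma$-field. For the limit problem it also constructs an extended support graph and an auxiliary automaton. A second route to the limit problem is due to Fijalkow, Gimbert, Kelmendi and Oualhadj~\cite{FGKO}; see also the survey~\cite{Fij}. They show that structurally simple automata are \emph{leaktight}, solve the problem for leaktight automata on finite words using Simon's factorization forest theorem~\cite{Simon}, and then reduce infinite words to finite ones. Their class is larger, and on finite words they obtain a PSPACE bound. We do not reprove these stronger statements.

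\topic{Our contributions.}
We prove the Main Theorem in full, with EXPTIME in place of EXPSPACE. The proof has three steps.
\begin{compactenum}
\item In a simple process, almost every run reaches a point after which everything that is possible has probability bounded away from zero. This follows by counting the steps at which probability is lost, and it replaces the decomposition-separation theorem (Section~\ref{s-firm}).
\item From that point on, a Ramsey factorization of the input behaves like a finite homogeneous Markov chain. So a word can be replaced by a lasso word (Sections~\ref{s-loops} and~\ref{s-dec}).
\item In a structurally simple automaton, we follow a minimal set of states for as long as it is possible to return to it, and then choose another. No set is chosen twice. This one argument (Lemma~\ref{l-descent}) shows that the automaton is simple and solves the limit problem, with no use of factorization forests.
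\end{compactenum}
The argument also shows that the languages in part~3 are exactly the $\omega$-regular ones, which makes their closure properties immediate. Regularity was known for hierarchical automata~\cite{CSV11} and for certain automata of restricted ambiguity~\cite{LP}.

Several ingredients are borrowed. Lemmas~\ref{l-exit} and~\ref{l-chain} rework Lemma~1 of~\cite{CT} and its pigeonhole proof. The plan of cutting a word into chain recurrent pieces is in Lemma~4 of~\cite{CT}, and the form of the criterion in Proposition~\ref{p-limit} is also theirs. The use of Ramsey's theorem goes back to B\"uchi~\cite{Buchi}. The operation~$\#$ comes from~\cite{GO}, and our monoid $\M$ is a variant of the Markov monoid of~\cite{FGKO}. What we add is the use of the counting argument for simple processes, its combination with Ramsey's theorem, and the form of the descent. No lemma of these papers is assumed.

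\section{Preliminaries}

\noindent{\bf Automata and processes.}
A \emph{probabilistic automaton} $\A$ consists of a set $Q$ of $n$ states, a finite alphabet $\Sigma$, a stochastic matrix $M_a$ for each letter $a$, an initial distribution $\alpha$, and a priority function $p:Q\to\mathbb{N}$. We write $\epsilon$ for the least positive entry of the matrices $M_a$, and $\alpha_{\min}$ for the least positive entry of $\alpha$. For $\rho=a_1\cdots a_m$ let $M_\rho=M_{a_1}\cdots M_{a_m}$, $\delta(q,\rho)(t)=M_\rho(q,t)$ and $\delta(\alpha,\rho)=\alpha M_\rho$.

A word $w\in\Sigma^\omega$ induces a random run $X_0,X_1,\ldots$, its \emph{process}. The law of $X_i$ is $\mu_i$, and we call $\mu_i(q)$ the \emph{mass} of $q$ at time $i$. The suffix that remains to be read at time $i$ is $w_{>i}$. A run is \emph{accepting} if the least priority that it sees infinitely often is even. The language of $\A$ under the \emph{positive} (resp.\ \emph{almost}) \emph{semantics} consists of the words accepted with probability $>0$ (resp.\ $=1$). A \emph{lasso word} has the form $uv^\omega$.

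\topic{Relations.}
All relations on $Q$ that we consider give every state at least one successor. They are composed from left to right, and $S\cdot R$ is the image of $S\subseteq Q$ under $R$. The \emph{support} of a matrix is the relation formed by its positive entries. A finite word $\rho$ also stands for the support of $M_\rho$, so $S\cdot\rho$ is the set of states that can be reached from $S$ by reading $\rho$. A state is \emph{recurrent} for $R$ if it lies in a bottom strongly connected component of $R$, and \emph{transient} otherwise. We put
\[R^\#=\{(q,t)\mid t\text{ is recurrent for $R$ and reachable from $q$ in }R\}.\]

\topic{Finite Markov chains.}
We use two textbook facts about a stochastic matrix $P$ with support $R$ (see~\cite{KS}). First, for some $k\geq1$ the sequence $(P^{kj})_j$ converges. Second, the averages $\frac1k\sum_{j<k}P^j$ converge to a matrix with support $R^\#$.

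\section{Simple Processes}

In this section we derive a lower bound on the transition probabilities of a simple process, and then use it to describe the accepting runs.

\begin{definition}[\cite{CT}]
A process is \emph{simple} if there are $\lambda>0$ and sets $A_i\subseteq Q$ such that $\mu_i(q)>\lambda$ for all $i$ and all $q\in A_i$, and $\mu_i(A_i)\to1$.
\end{definition}

\subsection{Firm pairs and settling processes}\label{s-firm}

\begin{definition}
Let $S\subseteq Q$, let $w$ be a finite or infinite word, and let $\gamma>0$. The pair $(S,w)$ is \emph{$\gamma$-firm} if $\delta(q,\rho_2)(t)\geq\gamma$ whenever $\rho_1\rho_2$ is a prefix of $w$, $q\in S\cdot\rho_1$ and $t\in q\cdot\rho_2$. A run on $w\in\Sigma^\omega$ is \emph{$\gamma$-firm at time $i$} if $(\{X_i\},w_{>i})$ is $\gamma$-firm. The process \emph{settles} if, for some $\gamma>0$, almost every run is $\gamma$-firm at some time.
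\end{definition}

A run that is $\gamma$-firm at some time stays so at all later times. We shall establish firmness by counting exits, which are defined as follows. Fix $S\subseteq Q$, a word $\rho=a_1\cdots a_m$ and a target $t\in Q$, and let
\[S_j=S\cdot a_1\cdots a_j,\qquad U_j=\{q\mid t\in q\cdot a_{j+1}\cdots a_m\}\qquad(0\leq j\leq m).\]
By the definition of $U_{j-1}$,
\begin{equation}\label{e-back}
\text{no $a_j$-transition leads from $Q\setminus U_{j-1}$ into $U_j$.}
\end{equation}
Step $j$ is an \emph{exit} if some $a_j$-transition leads from $S_{j-1}\cap U_{j-1}$ to $Q\setminus U_j$.

\begin{lemma}\label{l-exit}
If there are at most $k$ exits, then $\delta(q,\rho)(t)\geq\epsilon^k$ for all $q\in S\cap U_0$.
\end{lemma}
\begin{proof}
A state of $S_{j-1}\cap U_{j-1}$ moves into $S_j\cap U_j$ with probability at least $\epsilon$, and with probability~$1$ if $j$ is not an exit. Finally, $U_m=\{t\}$.
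\end{proof}

\begin{proposition}\label{p-settle}
Every simple process settles.
\end{proposition}
\begin{proof}
Choose $N$ such that $\mu_i(Q\setminus A_i)<\lambda\epsilon$ for all $i\geq N$, and consider times $i\geq N$. A transition taken from $A_i$ carries mass greater than $\lambda\epsilon$, so it ends in $A_{i+1}$.

Take $S=A_i$, any prefix $\rho$ of $w_{>i}$, and any target. Then $S_j\subseteq A_{i+j}$. By~\eqref{e-back}, the mass $\mu_{i+j}(U_j)$ is nonincreasing in $j$, and it drops by more than $\lambda\epsilon$ at each exit. So there are at most $1/(\lambda\epsilon)$ exits. As this holds for all $i\geq N$, Lemma~\ref{l-exit} shows that every pair $(A_i,w_{>i})$ is $\epsilon^{1/(\lambda\epsilon)}$-firm. Since $\mu_i(A_i)\to1$, the process settles.
\end{proof}

\subsection{Characterization with loops}\label{s-loops}

The \emph{type} $\tau(v)$ of a nonempty word $v$ is the set of triples $(q,d,t)$ such that some path labelled $v$ leads from $q$ to $t$ and has least priority $d$, endpoints included. A type has at most $n^3$ elements. It determines the relation of $v$, which we denote by the same symbol. Since $\tau(v)$ and $\tau(v')$ determine $\tau(vv')$, the types form a finite semigroup.

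\begin{definition}
A \emph{loop} is a pair $(S,e)$, where $e$ is a type with $ee=e$ and $S$ is a nonempty set of states with $S\cdot e=S$. A word $w$ \emph{matches} the loop if $w=uv_1v_2\cdots$ with $\Supp(\alpha)\cdot u=S$ and $\tau(v_k)=e$ for all $k$. We call the $v_k$ \emph{blocks}, and the times at which they begin \emph{cut points}.
\end{definition}

\begin{lemma}\label{l-ramsey}
Every infinite word matches some loop.
\end{lemma}
\begin{proof}
Colour each pair of times $i<j$ with the type of the factor read between them. Ramsey's theorem gives times $i_0<i_1<\cdots$ all of whose pairs have the same colour $e$, and then $ee=e$. Use $i_1,i_2,\ldots$ as cut points. The set $S=\Supp(\mu_{i_0})\cdot e$ satisfies $S\cdot e=S$.
\end{proof}

The \emph{classes} of a loop $(S,e)$ are the bottom strongly connected components of $e$ contained in $S$. The relation $e$ is transitive. Hence every state of $S$ has a successor in some class, and $q\cdot e=K$ for every state $q$ of a class $K$. Let
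\[d(K)=\min\{d\mid (q,d,t)\in e\text{ for some }q,t\in K\}.\]
We call $K$ \emph{even} if $d(K)$ is even.

\begin{proposition}\label{p-loop}
Suppose that $w$ matches the loop $(S,e)$ and that its process settles.
\begin{compactenum}
\item Almost every run is in one class $K$ at all but finitely many cut points, and the least priority that it sees infinitely often is $d(K)$.
\item The word $w$ is accepted with positive probability iff some class is even, and with probability~$1$ iff all classes are even.
\item The process is simple.
\end{compactenum}
\end{proposition}
\begin{proof}
A run that is in a class $K$ at a cut point is in $K$ at every later cut point, and never again sees a priority below $d(K)$. Now consider a run that is $\gamma$-firm at a cut point. If it is in no class, it can reach one in a single block. If it is in a class $K$, it can reach any state of $K$ in one block, and hence a state of priority $d(K)$ within two blocks. By firmness, in either case it does so with probability at least $\gamma$, whatever its past. Firmness persists, so almost surely the run enters a class $K$ and then sees $d(K)$ infinitely often. This proves~1. Every class has positive mass at the first cut point, so 2 follows.

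For 3, take a class $K$. As $K$ has positive mass and the process settles, there are a cut point $i_K$ and a state $q\in K$ such that $\theta_K=\mu_{i_K}(q)>0$ and $(\{q\},w_{>i_K})$ is $\gamma$-firm. Since $q\cdot e=K$, from the next cut point on every state reachable from $K$ is reachable from $q$, and so has mass at least $\theta_K\gamma$. For large $i$, let $A_i$ be the set of states that runs starting in a class at the first cut point can occupy at time $i$; for small $i$ let $A_i=\emptyset$. The states of $A_i$ have mass at least $\gamma\min_K\theta_K$, and $\mu_i(A_i)\to1$ by~1.
\end{proof}

In particular, a process is simple if and only if it settles.

\section{Decision Problems for Simple Processes and Lasso Words}\label{s-dec}

We now prove part~1 of the Main Theorem. Both restrictions are treated together, because lasso words turn out to be sufficient as witnesses.

\begin{proposition}\label{p-lasso}
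Every lasso word induces a simple process.
\end{proposition}
\begin{proof}
Write the word as $uv^\omega$, with $v$ replaced by a power so that $(M_v^j)_j$ converges. Then $\mu_i$ converges along each residue class modulo $|v|$. Let $\lambda$ be half the least positive entry of these finitely many limits, and let $A_i=\{q\mid\mu_i(q)>\lambda\}$.
\end{proof}

\begin{proposition}\label{p-upper}
If a word that induces a simple process is accepted with positive probability (resp.\ with probability~$1$), then so is a lasso word. The existence of such a word can be decided in PSPACE.
\end{proposition}
\begin{proof}
By Lemma~\ref{l-ramsey} the word matches a loop, say as $uv_1v_2\cdots$. The lasso word $uv_1^\omega$ matches the same loop. Both processes settle by Propositions~\ref{p-settle} and~\ref{p-lasso}, so Proposition~\ref{p-loop}(2) gives the same answer for both words.

Thus a witness exists iff there are $u$ and $v$ such that $(\Supp(\alpha)\cdot u,\tau(v))$ is a loop in which some class (resp.\ every class) is even. Guess $u$ and $v$ letter by letter, storing only the current set and the current type, and test this condition. This takes nondeterministic polynomial space, and Savitch's theorem applies.
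\end{proof}

For the lower bound we start, as in~\cite{CT}, from the PSPACE-complete problem of whether given complete deterministic finite automata $\mathcal{D}_1,\ldots,\mathcal{D}_l$ over $\Sigma$ accept a common word~\cite{Kozen}. We choose a reduction whose structural simplicity will be easy to check.

\begin{proposition}\label{p-lower}
From $\mathcal{D}_1,\ldots,\mathcal{D}_l$ one can build in polynomial time a probabilistic automaton with the following properties. If the $\mathcal{D}_i$ accept a common word, then it accepts a lasso word with probability~$1$. Otherwise it accepts every word with probability~$0$.
\end{proposition}
\begin{proof}
Take the disjoint union of the $\mathcal{D}_i$, with $\alpha$ uniform on their initial states. Add two states $\top,\bot$ and two letters $x,y$. The letter $x$ sends the final states to $\top$ and all other states to $\bot$. The letters of $\Sigma$ send $\top$ and $\bot$ to $\bot$. The letter $y$ sends every state to the distribution $\alpha$. Let $p(\bot)=1$, $p(\top)=2$, and $p(q)=3$ for the other states.

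If every $\mathcal{D}_i$ accepts $\rho$, then $(\rho xy)^\omega$ is accepted with probability~$1$. Suppose that there is no such $\rho$. A word with an accepting run has infinitely many factors in $y\Sigma^*x$, since that run visits $\top$ infinitely often. These factors are disjoint, and each leads to $\bot$ with probability at least $1/l$, whatever the past. So almost every run visits $\bot$ infinitely often and is rejecting.
\end{proof}

Propositions~\ref{p-lasso}, \ref{p-upper} and~\ref{p-lower} together give the following theorem.

\begin{theorem}\label{t-lasso}
For parity conditions, the almost and positive problems are PSPACE-complete under the restriction to simple processes, and under the restriction to lasso words.
\end{theorem}

\begin{remark}
The status of the limit problem under these restrictions, also recorded in~\cite{CT}, follows from known results. It is undecidable whether $\sup_\rho\delta(\alpha,\rho)(F)=1$ for a given $F\subseteq Q$~\cite{GO}. Add a letter $x$ that sends $F$ to an accepting sink and $Q\setminus F$ to a rejecting sink. The supremum is then approached by the lasso words $\rho x^\omega$, which gives undecidability for reachability, B\"uchi, coB\"uchi and parity conditions. For a safety condition, the subset construction shows that either some lasso word is surely safe, or every word is unsafe with probability at least $\alpha_{\min}\epsilon^{2^n}$. The problem is then the same as the unrestricted almost problem for safety, which is PSPACE-complete~\cite{CSV09}.
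\end{remark}

\section{Structurally Simple Automata}

We first recall the definition of the class and prove the descent lemma. The decision procedures and the closure properties follow from it.

\subsection{The structural condition and the descent lemma}

\topic{Chain recurrence.}
A pair $(A,v)$ is a \emph{$\#$-reduction} if $A\cdot v=A$ and $A$ contains a state that is transient for $v$. For a finite or infinite word $w$, the pair $(S,w)$ is \emph{chain recurrent} if $w$ has no prefix $\rho_1\rho_2$ for which $(S\cdot\rho_1,\rho_2)$ is a $\#$-reduction.

\topic{$\#$-reachability.}
Given $C\subseteq Q$ and $\rho=a_1\cdots a_m$, start from the list of relations $(R_0,R_1,\ldots,R_m)=(\mathrm{id},a_1,\ldots,a_m)$. A \emph{border} is a pair $1\leq i<j\leq m$ such that $J=R_i\cdots R_j$ maps the set $C\cdot R_0\cdots R_{i-1}$ into itself. It acts on the list by replacing $R_{i-1}$ with $R_{i-1}J^\#$, so that only recurrent states of $J$ are kept on entering this factor. We write $C\shw{\rho}D$ if $D=C\cdot R_0\cdots R_m$ after zero or more successive actions of borders.\footnote{In~\cite{CT} each relation is cut down to the states actually reached, and the list is called a linked graph. The formula given there for the action of a border omits the case $i=1$ and has a shifted index; we follow the explanation that accompanies it. Our proof uses only the properties (R1)--(R3), which do not depend on these conventions.} We write $C\sh D$ if this holds for some $\rho$.

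Let $\M$ be the least set of relations that contains the identity and the letters, and is closed under composition and under $R\mapsto R^\#$. We have:
\begin{compactitem}
\item[(R1)] $C\shw{\rho}C\cdot\rho$.
\item[(R2)] If $C\shw{\rho}D$ and $D\shw{\rho'}E$, then $C\shw{\rho\rho'}E$.
\item[(R3)] If $C\sh D$, then $D=C\cdot R$ for some $R\in\M$.
\end{compactitem}
For (R1), use no border. For (R2), apply the first sequence of borders and then the second, shifted by $|\rho|$. For (R3), note that the entries of the list always belong to $\M$. In particular $\sh$ is reflexive and transitive, and leads from nonempty sets to nonempty sets.

\begin{definition}[\cite{CT}]
An automaton is \emph{structurally simple} if the following holds for all $C\subseteq Q$ and $\rho\in\Sigma^*$: whenever $D\subseteq C$ is minimal for inclusion among the sets with $C\shw{\rho}D$, the pair $(D,\rho)$ is chain recurrent.
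\end{definition}

This property does not involve the initial distribution. For the rest of the paper, let
\[\gamma=\epsilon^{4^n}\qquad\text{and}\qquad\kappa=(\gamma\epsilon)^{2^n}.\]

\begin{lemma}\label{l-chain}
Every chain recurrent pair $(C,w)$ is $\gamma$-firm.
\end{lemma}
\begin{proof}
Let $\rho_1\rho_2$ be a prefix of $w$. By Lemma~\ref{l-exit} it suffices to show that there are at most $4^n$ exits for the set $C\cdot\rho_1$, the word $\rho_2=a_1\cdots a_m$ and any target. Otherwise there are two exits $i<j$ with $(S_{i-1},U_{i-1})=(S_{j-1},U_{j-1})$. Call this pair $(A,U)$ and let $v=a_i\cdots a_{j-1}$. Then $A\cdot v=A$, and by~\eqref{e-back} the word $v$ maps $Q\setminus U$ into itself. Since $i$ is an exit, \eqref{e-back} also shows that some $q\in A\cap U$ has a $v$-successor in $Q\setminus U$. So $q$ is transient for $v$, and $(A,v)$ is a $\#$-reduction. This contradicts chain recurrence.
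\end{proof}

\begin{lemma}[Descent]\label{l-descent}
Let $\A$ be structurally simple and let $w\in\Sigma^\omega$. There are a time $N$ and a nonempty set $C$ such that $\Supp(\alpha)\sh C$, every state of $C$ has mass at least $\alpha_{\min}\kappa$ at time $N$, and $(C,w_{>N})$ is $\gamma$-firm.
\end{lemma}
\begin{proof}
We proceed in phases. A phase starts at a time $i$ with a nonempty set $S$, all of whose states have mass at least $\theta$ at that time. At first $i=0$, $S=\Supp(\alpha)$ and $\theta=\alpha_{\min}$.

Choose $C$ minimal among the subsets of $S$ with $S\sh C$. By transitivity, there is no $D\subsetneq C$ with $C\sh D$. Say that a prefix $\rho$ of $w_{>i}$ \emph{returns} if $C\cdot\rho\sh C$. In that case (R1) and (R2) give $C\shw{\rho\rho'}C$ for some $\rho'$, and $C$ is minimal among the sets $D$ with $C\shw{\rho\rho'}D$. By structural simplicity $(C,\rho\rho')$ is chain recurrent, so $(C,\rho)$ is $\gamma$-firm by Lemma~\ref{l-chain}.

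If every prefix returns, then $(C,w_{>i})$ is $\gamma$-firm, and we stop with $N=i$. Otherwise let $\rho a$, with $a\in\Sigma$, be the shortest prefix that does not return; note that the empty prefix does. Start the next phase at time $i+|\rho a|$ with the set $S'=C\cdot\rho a$. Since $(C,\rho)$ is $\gamma$-firm, the states of $S'$ have mass at least $\theta\gamma\epsilon$.

Every set chosen in a later phase is $\#$-reachable from $S'$, and $C$ is not. So no set is chosen twice, and we stop after fewer than $2^n$ phases. At that point $\theta\geq\alpha_{\min}\kappa$, and $\Supp(\alpha)\sh C$ by (R1) and (R2).
\end{proof}

\begin{theorem}\label{t-simple}
On a structurally simple automaton, every word induces a simple process.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l-descent} to the word $w_{>i}$ and the initial distribution concentrated on a state $q$. It shows that a run in $q$ at time $i$ becomes $\gamma$-firm with probability at least $\kappa$, by a time that depends only on $q$ and $i$. So for each $i$ there is a later time by which the mass of the runs that are not yet $\gamma$-firm has been multiplied by at most $1-\kappa$. Hence the process settles. It is simple by Lemma~\ref{l-ramsey} and Proposition~\ref{p-loop}(3).
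\end{proof}

\subsection{The three decision problems}

\begin{lemma}\label{l-easy}
Suppose that each letter either acts deterministically or sends all states to one and the same distribution. Then the automaton is structurally simple.
\end{lemma}
\begin{proof}
Let $A\cdot v=A$. If all letters of $v$ are deterministic, then $v$ permutes $A$. Otherwise all states have the same image under $v$, so $q\cdot v=A$ for all $q\in A$. In both cases every state of $A$ is recurrent. So there is no $\#$-reduction, and every pair is chain recurrent.
\end{proof}

Lemma~\ref{l-easy} applies to the automaton of Proposition~\ref{p-lower}, so all three problems are PSPACE-hard on structurally simple automata. With Theorem~\ref{t-simple} and Proposition~\ref{p-upper} we obtain:

\begin{theorem}\label{t-almost}
For structurally simple automata with parity conditions, the almost and positive problems are PSPACE-complete.
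\end{theorem}

For the limit problem we need to know that the relations of $\M$ can be approximated by words. This holds in every automaton.

\begin{lemma}\label{l-monoid}
If $R\in\M$ and $C=\Supp(\alpha)\cdot R$, then $\sup_{\rho\in\Sigma^*}\delta(\alpha,\rho)(C)=1$.
\end{lemma}
\begin{proof}
Let $H$ be the closed convex hull of the matrices $M_\rho$. It is closed under products, so together with $P$ it contains $\lim_k\frac1k\sum_{j<k}P^j$. The supports of the matrices in $H$ are therefore closed under composition and under $\#$, and they include all of $\M$. If $P\in H$ has support $R$, then $(\alpha P)(C)=1$. This expression is linear in $P$, so its supremum over $H$ equals its supremum over the matrices $M_\rho$.
\end{proof}

\begin{proposition}\label{p-limit}
Let $\A$ be structurally simple. The limit problem has a positive answer iff, for some $R\in\M$, some word is accepted with probability~$1$ from the uniform distribution on $\Supp(\alpha)\cdot R$.
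\end{proposition}
\begin{proof}
Let $C=\Supp(\alpha)\cdot R$ with $R\in\M$, and suppose that $w$ is accepted with probability~$1$ from the uniform distribution on $C$. Then $\rho w$ is accepted from $\alpha$ with probability at least $\delta(\alpha,\rho)(C)$, and Lemma~\ref{l-monoid} applies.

Conversely, let $w$ be accepted with probability greater than $1-\alpha_{\min}\kappa\gamma$, and take $N$ and $C$ from Lemma~\ref{l-descent}. By (R3), $C=\Supp(\alpha)\cdot R$ for some $R\in\M$. Read $w_{>N}$ from the uniform distribution on $C$. This process settles at time~$0$, and $w_{>N}=uv_1v_2\cdots$ matches a loop $(C\cdot u,e)$.

Suppose that a class $K$ of this loop is not even. By firmness, $u$ leads from some $q\in C$ into $K$ with probability at least $\gamma$. From there almost every run is rejecting, by Proposition~\ref{p-loop}(1). In the process of $w$, the state $q$ has mass at least $\alpha_{\min}\kappa$ at time $N$. So $w$ is rejected with probability at least $\alpha_{\min}\kappa\gamma$, a contradiction. Hence all classes are even, and $w_{>N}$ is accepted with probability~$1$ from $C$.
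\end{proof}

\begin{theorem}\label{t-limit}
For structurally simple automata with parity conditions, the limit problem is in EXPTIME.
\end{theorem}
\begin{proof}
The set $\M$ has at most $2^{n^2}$ elements, and is computed in exponential time by closing its generators under the two operations. For each $R\in\M$, run the algorithm of Theorem~\ref{t-almost} with the uniform distribution on $\Supp(\alpha)\cdot R$.
\end{proof}

Theorems~\ref{t-simple}, \ref{t-almost} and~\ref{t-limit} prove part~2 of the Main Theorem.

\begin{remark}
The version for finite words, an intermediate result of~\cite{CT}, comes from the same descent. Run it on a finite word $\rho$. When all prefixes of the remaining suffix $\rho'$ return, the set $T=C\cdot\rho'$ satisfies $\Supp(\alpha)\sh T$, and its states have mass at least $\alpha_{\min}\kappa$ after $\rho$. So $\delta(\alpha,\rho)(F)>1-\alpha_{\min}\kappa$ forces $T\subseteq F$. By (R3) and Lemma~\ref{l-monoid}, $\sup_\rho\delta(\alpha,\rho)(F)=1$ iff $\Supp(\alpha)\cdot R\subseteq F$ for some $R\in\M$.
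\end{remark}

\subsection{Closure properties}

Part~3 of the Main Theorem is contained in the following statement.

\begin{theorem}
Under the positive semantics, and under the almost semantics, structurally simple automata with parity conditions recognize exactly the $\omega$-regular languages. In particular, their languages are closed under union, intersection and complement.
\end{theorem}
\begin{proof}
The words that match a loop $(S,e)$ form the language $UV^\omega$, where $U=\{u\mid\Supp(\alpha)\cdot u=S\}$ and $V=\{v\mid\tau(v)=e\}$ are regular. Every word matches a loop, and every process settles by the proof of Theorem~\ref{t-simple}. By Proposition~\ref{p-loop}(2), the language under the positive (resp.\ almost) semantics is the union of these languages over the finitely many loops in which some class (resp.\ every class) is even. So it is $\omega$-regular.

Conversely, every $\omega$-regular language is recognized by a deterministic parity automaton~\cite{Thomas}. Such an automaton is structurally simple by Lemma~\ref{l-easy}, and the two semantics agree on it.
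\end{proof}

\section{Conclusion}

We have obtained the theorem of Chatterjee and Tracol from one estimate: a transition probability can be small only if there are many exits. In a simple process the exits are few because each costs a fixed amount of mass. In a chain recurrent pair they are few by the pigeonhole principle, and the descent lemma leads every structurally simple automaton to such a pair. It would be interesting to know whether a similar descent can replace factorization forests for the larger class of leaktight automata.

\end{document}
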